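\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\les}{\lessapprox}
\newcommand{\ges}{\gtrapprox}
\newcommand{\bQ}{\mathbf Q}

\begin{document}
\title{On quadratic images of product Frostman measures\\ below dimension $2/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f\in\R[x,y,z]$ be a non-degenerate quadratic polynomial, let $\mu$ be an
$\alpha$-Frostman probability measure on $[0,1]$, and put
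$\nu=f_\#(\mu^{\otimes3})$. Liao, Pham, and Shen proved that the $L^2$ energy
of $\nu$ at scale $\delta$ is $O(\delta^{\tau-1})$ for some $\tau$ slightly
larger than $\alpha$. We show that every $\tau<\min\{3\alpha/2,1\}$ is
admissible, by means of a sharp $L^3$ estimate. Outside three explicit
families of polynomials we go further: there is an absolute constant
$\alpha_0<2/3$ such that $\nu\in L^2$ whenever $\alpha>\alpha_0$. For these
polynomials, this lowers the threshold $2/3$ of Koh, Pham, and Shen for
$f(A,A,A)$ to have positive measure. Finally, we show that the natural
candidate $\min\{2\alpha,1\}$ for the optimal exponent is false.
\end{abstract}
\tableofcontents

\section{Introduction}

A basic problem in geometric measure theory is to determine how much a
nonlinear map spreads out a fractal set. The best known instance is the
Falconer distance problem, for which a solution was recently announced
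in~\cite{OAI}. For polynomials evaluated on Cartesian products, the problem
is a continuous form of the sum-product phenomenon.

\begin{definition}
A quadratic polynomial $f\in\R[x,y,z]$ is \emph{non-degenerate} if it
involves all three variables and cannot be written as
$G(h_1(x)+h_2(y)+h_3(z))$ with univariate polynomials $G,h_1,h_2,h_3$.
A measure $\mu$ on $\R$ is \emph{$\alpha$-Frostman} if
$\mu(B(x,r))\le C_\mu r^\alpha$ for all $x$ and $r>0$.
\end{definition}

The following is known about image sets.

\begin{theorem}[\cite{KPS,Pham,LPPS}]\label{thm:known}
Let $f$ be non-degenerate and let $A\subset\R$ be compact. If
$\dim_{\mathrm H}A>2/3$, then $f(A,A,A)$ has positive Lebesgue measure.
Otherwise $\dim_{\mathrm H}f(A,A,A)\ge\frac32\dim_{\mathrm H}A$.
\end{theorem}

The first assertion is due to Koh, Pham, and Shen~\cite{KPS}, and
M.-Q.~Pham~\cite{Pham} extended it to analytic functions. Li, Pham, Pham,
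and Shen~\cite{LPPS} recently proved both assertions for all nonspecial
analytic functions. Above $2/3$, they also obtain $L^2$ densities for the
images of suitable small product boxes.

Liao, Pham, and Shen~\cite{LPS} studied the energy of the whole image
measure. Throughout, $\mu$ is an $\alpha$-Frostman probability measure on
$[0,1]$ with $0<\alpha<1$, the function $\varphi$ is nonnegative and Schwartz
with integral one, and
\[
 \nu:=f_\#(\mu^{\otimes3}),\qquad \varphi_\delta:=\delta^{-1}\varphi(\cdot/\delta).
\]

\begin{theorem}[\cite{LPS}, Theorem 1.5]\label{thm:LPS}
If $f$ is non-degenerate, then
$\|\varphi_\delta*\nu\|_2^2\lesssim\delta^{\alpha+\varepsilon-1}$ for some
$\varepsilon=\varepsilon(\alpha,f)>0$.
\end{theorem}

The gain produced by their proof is less than $\alpha^2/48$. Our aim is to
bring the energy estimate up to the strength of Theorem~\ref{thm:known}, and
then to pass beyond that theorem. For the second step we use the affine
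functions
\[
 J_1:=f_{xy}f_z-f_{xz}f_y,\qquad J_2:=f_{yz}f_x-f_{xy}f_z,\qquad
 J_3:=f_{xz}f_y-f_{yz}f_x .
\]
They add up to zero, and $J_i$ does not involve the $i$th variable. Up to
sign, they are the Jacobians used in~\cite{LPS}. If $f$ is non-degenerate,
then some $J_i$ is not identically zero \cite[Lemma~3.3]{LPS}.

\begin{definition}
A non-degenerate $f$ is \emph{strongly non-degenerate} if the polynomial
$J_1J_2J_3$ is not constant.
\end{definition}

Examples are $xy+yz+zx$, $(x-y)(x-z)$, and $(x-y)^2+(y-z)^2$. Up to a
permutation of the variables, the condition excludes only the polynomials
$h(x)+q(y,z)$, the polynomials $F(x,by+cz)$, and those whose Hessian has
rank one. Indeed, $J_1\equiv0$ gives one of the first two forms. If all
$J_i$ are nonzero constants, then
$f_{yz}\nabla f_x=f_{xz}\nabla f_y=f_{xy}\nabla f_z$ and at most one mixed
derivative vanishes, which forces rank one.

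Here is our main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $\alpha_0<2/3$ such that the following holds
for every non-degenerate quadratic polynomial $f$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\alpha\le2/3$, then for every $\varepsilon>0$,
\[
 \|\varphi_\delta*\nu\|_2^2\lesssim_\varepsilon\delta^{3\alpha/2-1-\varepsilon}
 \qquad(0<\delta\le1).
\]
\item If $\alpha>2/3$, then $\nu$ has a density in $L^2(\R)$.
\item If $f$ is strongly non-degenerate and $\alpha>\alpha_0$, then $\nu$
has a density in $L^2(\R)$.
\end{enumerate}
\end{theorem}

In (ii) and (iii) the energy stays bounded as $\delta\to0$, which is best
possible. The exponents in (i) and (ii) are those of
Theorem~\ref{thm:known}. What is new there is that they hold for the energy
of all of $\nu$, so the places where $f$ degenerates cannot be discarded.
Part (iii) improves Theorem~\ref{thm:known} itself. Rescaling, and taking
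$\mu$ to be the average of three Frostman measures, we obtain the following.

\begin{corollary}
If $f$ is strongly non-degenerate and $A,B,C\subset\R$ are compact sets of
Hausdorff dimension greater than $\alpha_0$, then $f(A,B,C)$ has positive
Lebesgue measure.
\end{corollary}

Part (i) comes from an estimate for higher moments.

\begin{theorem}\label{thm:Lq}
If $f$ is non-degenerate, $\alpha\le2/3$, and $3\le q<\infty$, then
\[
 \|\varphi_\delta*\nu\|_q^q\lesssim_\varepsilon\delta^{q\alpha+1-q-\varepsilon}
 \qquad(\varepsilon>0,\ 0<\delta\le1).
\]
The exponent is sharp for every such $\alpha$ and $q$.
\end{theorem}

Arithmetic progressions and \cite[Proposition~5.1]{LPS} suggest that the
optimal $L^2$ estimate should have $\min\{2\alpha,1\}$ in place of
$\min\{3\alpha/2,1\}$. This is not so.

\begin{theorem}\label{thm:counter}
Let $f=x+(y-z)^2$. There is $c>0$ such that for every $\alpha\in(0,1)$ some
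$\alpha$-Frostman probability measure $\mu$ on $[0,1]$ satisfies
\[
 \|\varphi_\delta*\nu\|_2^2\gtrsim\delta^{(2-c)\alpha-1}
\]
along a sequence $\delta\to0$. Moreover, there is a compact set $A$ with
$\dim_{\mathrm H}A>1/2$ for which $f(A,A,A)$ has Lebesgue measure zero.
\end{theorem}

These results do not determine the optimal $L^2$ exponent. We do not compute
$\alpha_0$, and we do not improve on $3\alpha/2$ for small $\alpha$ or for
the three excluded families. The polynomial in Theorem~\ref{thm:counter}
belongs to those families, so $1/2$ may still be the right threshold
in~(iii).

\paragraph{Main ideas and novelties.}
As in~\cite{LPS}, the incidence input is a theorem of Demeter and
O'Regan~\cite{DO}, which rests on work of Ren and Wang~\cite{RW} and of Wang
and Wu~\cite{WW}. We fix one variable of $f$ and regard it as the slope of a
projection. The incidence theorem then applies without loss. We put it in an
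affine-invariant form that can be summed over all pieces of the singular
region.

For (iii), we study the quadrilinear oscillatory form with phase
$tf(x,y,z)$. The threshold $2/3$ comes from its $L^2$ bound, which can be
proved by splitting the four variables into two pairs in any of three ways.
If that bound is nearly attained, all three splittings are extremal at once.
Comparing them shows that, inside small squares of phase space, the first
function is almost invariant under dilation by $\kappa=J_2/J_1$. When
$\kappa$ varies, this forces concentration on thin strips at every scale,
which the Frostman condition forbids.

Several ideas here are borrowed. The dilations are exploited through
Bourgain's Fourier decay for multiplicative convolutions~\cite{Bourgain}, in
the form given in~\cite{OdSS}. At the finest scale we use the self-duality of
the squared ambiguity function. This step is modelled on stabilizer
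testing~\cite{GNW,BGJ} and on Gowers's treatment of four-term
progressions~\cite{Gowers}. At coarser scales we count quadrilaterals, in the
spirit of Katz and Tao~\cite{KT}.

Theorem~\ref{thm:counter} adapts Pohoata's counterexample to the
Elekes--R\'onyai problem~\cite{Pohoata}; see \cite{BSSZ,RSW} for related
discrete constructions. The additional point is that the finite sets can be
made dense at the right scale.

\paragraph{Structure of the paper.}
Section~\ref{sec:inc} contains the projection estimate, and
Section~\ref{sec:Lq} uses it to prove Theorem~\ref{thm:Lq} and
Theorem~\ref{thm:main}(i). The rest of the main theorem is proved in
Section~\ref{sec:main}. Section~\ref{sec:level} treats level sets, and
Section~\ref{sec:counter} gives the counterexample.

\section{Incidences and third moments of projections}\label{sec:inc}

In this section and the next, $\alpha\le2/3$, and $X\les Y$ means that
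$X\lesssim_\varepsilon\delta^{-\varepsilon}Y$ for every $\varepsilon>0$. For
a measure $\omega$, write $\|\omega\|$ for its mass. On $\R$, put
\[
 \|\omega\|_{q,\delta}:=\Bigl(\sum_I\omega(I)^q\Bigr)^{1/q},
\]
where $I$ runs over the intervals $[k\delta,(k+1)\delta)$. Translating
$\omega$ changes this quantity by a bounded factor.

\begin{theorem}[Demeter--O'Regan {\cite[Theorem~1.5]{DO}}]\label{thm:DO}
Let $\mathcal Q$ be a family of $\delta$-squares in a bounded region. Suppose
that every rectangle $B$ with sides at least $\delta$, in any orientation,
contains $O((|B|/\delta^2)^\alpha)$ of their centres. Let $\mathcal T$ be a
$\delta$-separated family of $\delta$-tubes. Suppose that, for $r\ge\delta$,
each square meets $O((r/\delta)^\alpha)$ tubes with direction in any given
arc of length $r$. Then the number of intersecting pairs satisfies
\[
 I(\mathcal Q,\mathcal T)\les\delta^{-2\alpha/3}|\mathcal T|^{2/3}|\mathcal Q|^{1/3}.
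\]
\end{theorem}

The original statement only asks for the exponent $\min\{2\alpha,2-2\alpha\}$
in the condition on tubes. This is at least $\alpha$ because $\alpha\le2/3$.
Widths and separations may be changed by constant factors; see
\cite[Theorem~2.4]{LPS}.

Write $\pi_x(m,k):=xm+k$.

\begin{proposition}\label{prop:proj}
Let $\ell,\sigma\lesssim1$ and $\delta\le\ell\sigma$. Let $\omega$ be a
measure on $\R^2$ supported where $|m-m_0|\lesssim\ell$ and
$|\pi_{x_0}(m,k)-t_0|\lesssim\ell\sigma$. Suppose that
$\omega(B)\le K|B|^\alpha$ for all parallelograms $B$ of area
$\gtrsim\delta^2$. Then
\[
 \int_{|x-x_0|\lesssim\sigma}\|(\pi_x)_\#\omega\|_{3,\delta}^3\,d\mu(x)
 \les\delta^{3\alpha}K^2\ell^\alpha\|\omega\|.
\]
\end{proposition}

\begin{proof}
Substitute $m=m_0+\ell m'$, $\pi_{x_0}(m,k)=t_0+\ell\sigma k'$, and
$x=x_0+\sigma x'$. Up to a translation depending on $x$, we have
$\pi_x(m,k)=\ell\sigma\,\pi_{x'}(m',k')$. The scale becomes
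$\delta/(\ell\sigma)$, the constant $K$ becomes $K(\ell^2\sigma)^\alpha$, and
$\mu$ becomes $\sigma^\alpha$ times a Frostman measure. Since
$\sigma^\alpha(\ell\sigma)^{-3\alpha}(\ell^2\sigma)^{2\alpha}=\ell^\alpha$,
it suffices to treat $\ell=\sigma=K=1$ and $m_0=x_0=t_0=0$, with $\delta$
small. We may also round each slope $x$ to $\delta\mathbb Z$, and we write
$\mu(x)\lesssim\delta^\alpha$ for the resulting weights.

Tubes $\pi_x^{-1}(I)$ of $\omega$-mass at most $\delta^2$ contribute
$O(\delta^4\|\omega\|)$. For dyadic $u\ge\delta^2$, consider the tubes of
mass between $u$ and $2u$, and let $W$ be the sum of $\mu(x)$ over these
tubes. We must show that $u^3W\les\delta^{3\alpha}\|\omega\|$.

Fix a small $\tau>0$. Independently, retain each $\delta$-square $Q$ with
probability $\delta^{\tau-2\alpha}\omega(Q)$ and each slope $x$ with
probability $\delta^{\tau-\alpha}\mu(x)$. Let $\mathcal Q$ be the retained
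squares, and let $\mathcal T$ be those of our tubes whose slope is retained.
For a rectangle $B$, put $A=(|B|/\delta^2)^\alpha\ge1$. The number of
retained centres in $B$ has mean $O(\delta^\tau A)$. By Chernoff's bound, it
exceeds $CA$ with probability at most $\delta^{C\tau/2}$. Up to constants,
only $\delta^{-O(1)}$ rectangles need testing. The same applies to intervals
of slopes, and each square meets $O(1)$ tubes of a given slope.

Thus, for $C=C(\tau)$ large, the hypotheses of Theorem~\ref{thm:DO} hold with
probability at least $1/2$. This remains true conditionally on retaining any
given square and slope, which adds at most one to each count. Taking
expectations and using H\"older's inequality, we obtain
\[
 \delta^{2\tau-3\alpha}uW\les\delta^{-2\alpha/3}
 (\delta^{\tau-\alpha}W)^{2/3}(\delta^{\tau-2\alpha}\|\omega\|)^{1/3}.
\]
Hence $u^3W\les\delta^{3\alpha-3\tau}\|\omega\|$, and $\tau$ is arbitrary.
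\end{proof}

\section{Proof of the moment estimate (Theorem~\ref{thm:Lq})}\label{sec:Lq}

We begin by converting volume bounds into mass bounds.

\begin{lemma}\label{lem:vol}
If $S\subset[0,1]^d$ is semialgebraic of bounded complexity and has volume at
most $v$, then $\mu^{\otimes d}(S)\lesssim v^\alpha\log^{d-1}(2+1/v)$.
\end{lemma}

\begin{proof}
Each fibre of $S$ in the last variable is a union of $O(1)$ intervals, which
settles $d=1$. For $d>1$, let $S_t\subset[0,1]^{d-1}$ be the set of points
whose fibre contains an interval of length $t$. It is semialgebraic of
bounded complexity and has volume at most $v/t$. Summing over dyadic
$t\in[v,1]$,
\[
 \mu^{\otimes d}(S)\lesssim v^\alpha+\sum_tt^\alpha\mu^{\otimes(d-1)}(S_t),
\]
and induction completes the proof.
\end{proof}

\begin{proposition}\label{prop:L3}
If $f$ is non-degenerate, then $\|\nu\|_{3,\delta}^3\les\delta^{3\alpha}$.
\end{proposition}

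\begin{proof}
We may assume that $J_1\not\equiv0$. Write $f=h(x)+xm(y,z)+k(y,z)$ with $m$
linear. The map $\Psi=(m,k)$ has Jacobian $J_1$. Choose an affine function
$j$ such that $(m,j)$ are coordinates on the $(y,z)$-plane. Completing the
square if $k$ contains $j^2$, we can arrange that
\[
 \text{(a) }k=j+k_0(m),\qquad\text{(b) }k=(m-m_0)j+k_0(m),\qquad\text{or}\qquad
 \text{(c) }k=\pm j^2+k_0(m),
\]
where $\deg k_0\le2$. Let $\Delta$ be $1$, $|m-m_0|$, or $|j|$, respectively,
so that $|J_1|\sim\Delta$. For dyadic $\rho\ge\delta$, let $\omega_\rho$ be
the image under $\Psi$ of $\mu^{\otimes2}$ restricted to
$\{\rho/2<\Delta\le\rho\}$. There $\Psi$ is at most two-to-one. By
Lemma~\ref{lem:vol},
\begin{equation}\label{eq:omega}
 \|\omega_\rho\|\les\rho^\alpha,\qquad
 \omega_\rho(B)\les\rho^{-\alpha}|B|^\alpha
\end{equation}
for parallelograms $B$ of area $\gtrsim\delta^2$.

We split $[0,1]^3$ into $O(\log^2(2/\delta))$ regions $\Omega$ and bound
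$\nu_\Omega:=f_\#(\mu^{\otimes3}|_\Omega)$ for each of them. Let
$\nu_{\Omega,x}$ be the image under $xm+k$ of $\mu^{\otimes2}$ restricted to
the slice of $\Omega$ at $x$. If $x$ stays in an interval $X$ on $\Omega$,
H\"older's inequality gives
\begin{equation}\label{eq:holder}
 \|\nu_\Omega\|_{3,\delta}^3\lesssim\mu(X)^2\int\|\nu_{\Omega,x}\|_{3,\delta}^3\,d\mu(x).
\end{equation}

\emph{Cases (a) and (b).} In (a), apply Proposition~\ref{prop:proj} with
$\ell=\sigma=1$. In (b), the region $\Delta\lesssim\delta$ has mass
$O(\delta^\alpha)$, which suffices. For larger $\rho$, the measure
$\omega_\rho$ is supported in a ball of radius $O(\rho)$. We take $\ell=\rho$
and $\sigma=1$, and obtain the bound
$\delta^{3\alpha}\rho^{-2\alpha}\rho^\alpha\rho^\alpha=\delta^{3\alpha}$.

\emph{Case (c), near the fold.} Put $\theta:=\partial_mf=x+k_0'(m)$. Then
$(\theta,m,j)$ are affine coordinates on $\R^3$. The region
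$|j|,|\theta|\lesssim\delta^{1/2}$ has mass $\les\delta^\alpha$. For dyadic
$\sigma\ge\delta^{1/2}$, the region $\Omega$ where $|j|\lesssim\delta^{1/2}$
and $|\theta|\sim\sigma$ has volume $O(\delta^{1/2}\sigma)$. Its part with
$f\in I$ has volume $O(\delta^{3/2}/\sigma)$, as one sees by integrating
first in $m$. Lemma~\ref{lem:vol} gives
\[
 \|\nu_\Omega\|_{3,\delta}^3\les(\delta^{3/2}/\sigma)^{2\alpha}(\delta^{1/2}\sigma)^\alpha
 \le\delta^{3\alpha}.
\]

\emph{Case (c), away from the fold.} Fix $\rho\ge\delta^{1/2}$ and restrict
to $\rho/2<|j|\le\rho$. Put $\sigma_0=\rho$ if $k_0''\ne0$, and
$\sigma_0=\rho^2$ otherwise. Let $\Omega$ be either the region
$|\theta|\le\sigma$ with $\sigma=\sigma_0$, or the region
$\sigma/2<|\theta|\le\sigma$ with dyadic $\sigma>\sigma_0$. Set
$\ell=\rho^2/\sigma$, so that $\ell\lesssim1$ and $|k_0''|\ell\lesssim\sigma$.

Cut the $m$-axis into intervals $M$ of length $\ell$ with centres $m_M$. Let
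$\omega_M$ be the restriction of $\omega_\rho$ to $m\in M$, and put
$x_M=-k_0'(m_M)$. On $\spt\omega_M$, the function $\pi_{x_M}$ varies by
$O(\rho^2+|k_0''|\ell^2)=O(\ell\sigma)$. Points of $\Omega$ with $m\in M$
satisfy $|x-x_M|\lesssim\sigma$.

For fixed $x$ and $I$, only $O(1)$ intervals $M$ contribute to
$\nu_{\Omega,x}(I)$. Indeed, $xm+k_0(m)$ must lie in an interval of length
$O(\rho^2)$. If $|\theta|\sim\sigma$, this confines $m$ to two intervals of
length $O(\ell)$. If $\sigma=\sigma_0$, the whole slice has $m$ in an
interval of length $O(\ell)$. Proposition~\ref{prop:proj} and
\eqref{eq:omega} now give
\[
 \int\|\nu_{\Omega,x}\|_{3,\delta}^3\,d\mu(x)
 \les\delta^{3\alpha}\rho^{-2\alpha}\ell^\alpha\sum_M\|\omega_M\|
 \les\delta^{3\alpha}(\rho/\sigma)^\alpha.
\]
If $k_0''\ne0$, then $\sigma\ge\rho$ and we are done. If $k_0''=0$, then $x$
stays in an interval of length $2\sigma$, and \eqref{eq:holder} supplies an
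additional factor $\sigma^{2\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:Lq} and~\ref{thm:main}\textup{(i)}]
The decay of $\varphi$ gives
$\|\varphi_\delta*\nu\|_q^q\lesssim\delta^{1-q}\|\nu\|_{q,\delta}^q$. For
$q\ge3$ we have $\|\nu\|_{q,\delta}\le\|\nu\|_{3,\delta}\les\delta^\alpha$.
For $q=2$, the Cauchy--Schwarz inequality gives
$\|\nu\|_{2,\delta}^2\le\|\nu\|_{3,\delta}^{3/2}\les\delta^{3\alpha/2}$.

For sharpness, take $f=(x-y)(x-z)$ and an $\alpha$-Ahlfors--David regular
$\mu$. Triples with $|x-y|\le c\delta$ show that
$\nu([-c\delta,c\delta])\gtrsim_c\delta^\alpha$. For $c$ small, this gives
$\|\varphi_\delta*\nu\|_q^q\gtrsim\delta^{q\alpha+1-q}$.
\end{proof}

\section{Proof of the main result (Theorem~\ref{thm:main})}\label{sec:main}

We prove (ii) and (iii) by contradiction, along a sequence of frequencies
$R\to\infty$. All objects may vary along the sequence. From now on,
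$X\les Y$ means $X\le R^{o(1)}Y$, uniformly in any free parameters, and
$X\approx Y$ means $X\les Y\les X$. Side lengths of squares are rounded to
dyadic numbers, and $e(t):=e^{2\pi it}$.

\subsection{Quadratic phases}

For $w=(h,\beta)$ and $w'=(h',\beta')$, put $w\wedge w'=h\beta'-\beta h'$.
Define the unitary operators
$W(w)\phi(x):=e(\beta(x+h/2))\phi(x+h)$ on $L^2(\R)$, and set
\[
 \chi_\phi(w):=\langle W(w)\phi,\phi\rangle
 =\int\phi(x+\tfrac h2)\overline{\phi(x-\tfrac h2)}e(\beta x)\,dx,
 \qquad p_\phi:=|\chi_\phi|^2.
\]
The function $p_\phi$ is even, and it is unchanged when $\phi$ is translated
or modulated. We have $W(v)W(w)=e(v\wedge w)W(w)W(v)$. Plancherel's theorem
gives Moyal's identity
\begin{equation}\label{eq:moyal}
 \int_{\R^2}\langle W(v)\phi,\psi\rangle\overline{\langle W(v)\phi',\psi'\rangle}\,dv
 =\langle\phi,\phi'\rangle\overline{\langle\psi,\psi'\rangle}.
\end{equation}
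Applying it to the pairs $(W(w)\phi,W(w)\psi)$ and $(\phi,\psi)$ yields
\begin{equation}\label{eq:selfdual}
 \int|\langle W(v)\phi,\psi\rangle|^2e(v\wedge w)\,dv=\chi_\phi(w)\overline{\chi_\psi(w)}.
\end{equation}
Thus, for a unit vector $\phi$, the function $p_\phi\le1$ is a probability
density, and it is the Fourier transform of its own rotation by a right
angle.

\begin{lemma}\label{lem:quad}
Let $H$ be a real symmetric $4\times4$ matrix, and put
$L_iv:=(v_i,(Hv)_i)$. Suppose that
\[
 D_1=H_{12}H_{34}-H_{13}H_{24},\quad D_2=H_{14}H_{23}-H_{12}H_{34},\quad
 D_3=H_{13}H_{24}-H_{14}H_{23}
\]
are nonzero, and let $\kappa=D_2/D_1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $L_3v=0$, $L_4v'=0$, and $L_2v=L_2v'$, then $L_1v=-\kappa L_1v'$.
\item For Schwartz functions $\phi_1,\dots,\phi_4$ of unit $L^2$ norm,
\[
 \Bigl|\int_{\R^4}e(\tfrac12v^THv)\prod_{i=1}^4\phi_i(v_i)\,dv\Bigr|^8
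 \le|D_1D_3|^{-2}\int p_{\phi_1}(w)p_{\phi_1}(\kappa w)\,dw.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Give the plane $V=\ker L_4$ the measure
$dh:=\delta_0((Hh)_4)\,dh_1dh_2dh_3$. For $i\le3$, the determinant of
$L_i|_V$ is that of the linear forms $h_i,(Hh)_i,(Hh)_4$ in $h_1,h_2,h_3$,
namely $D_i$. Hence $B:=L_2(L_1|_V)^{-1}$ has determinant $\kappa$.

(a) The symmetry of $H$ gives $\sum_iL_iv\wedge L_ih=0$ for all $v,h$. For
$h\in V$ we deduce that
\[
 L_1v\wedge L_1h=-L_2v'\wedge L_2h=-\kappa\,L_1v'\wedge L_1h.
\]
Since $L_1V=\R^2$, this proves (a).

(b) Call the integral on the left $\Lambda$. Write $p=p_{\phi_1}$,
$\psi=\phi_2$, and $\theta=\int p(w)p_\psi(Bw)\,dw$. Apply the
Cauchy--Schwarz inequality in $v_4$, expand the square, and apply it once
more. This gives
\[
 |\Lambda|^2\le\int_V\prod_{i=1}^3\chi_{\phi_i}(L_ih)\,dh\le|D_1D_3|^{-1/2}\theta^{1/2}.
\]
It remains to prove that $\theta^2\le\Gamma:=\int p(w)p(\kappa w)\,dw$.

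For a unit vector $\psi'$, let $F(v)=|\langle W(v)\psi,\psi'\rangle|^2$. By
\eqref{eq:selfdual} and Fourier inversion,
$F(v)=|\kappa|\int(\chi_\psi\overline{\chi_{\psi'}})(Bu)\,e(Bu\wedge v)\,du$.
Since $Bu\wedge Bw=\kappa\,u\wedge w$ and $p$ is self-dual,
\begin{align}
 \int p(w)F(Bw/\kappa)\,dw&=|\kappa|\int p(u)(\chi_\psi\overline{\chi_{\psi'}})(Bu)\,du,
 \label{eq:q1}\\
 \iint p(w)p(w')F(Bw/\kappa+Bw')\,dw\,dw'
 &=|\kappa|\int p(u)p(\kappa u)(\chi_\psi\overline{\chi_{\psi'}})(Bu)\,du\le|\kappa|\Gamma.
 \label{eq:q2}
\end{align}
The left side of \eqref{eq:q1} equals $\langle T\psi',\psi'\rangle$, where
$T$ is the average, with density $p(w)$, of the orthogonal projections onto
$W(Bw/\kappa)\psi$. The operator $T$ is positive and has trace one. Let
$\lambda$ be its largest eigenvalue. Taking $\psi'=\psi$ shows that
$\lambda\ge|\kappa|\theta$.

Now let $\psi'$ be a corresponding unit eigenvector, and put
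$\theta'=\int p(w)p_{\psi'}(Bw)\,dw$. By \eqref{eq:q1},
$\lambda\le|\kappa|(\theta\theta')^{1/2}$, so $\theta'\ge\theta$. Since
$\langle T\xi,\xi\rangle\ge\lambda|\langle\xi,\psi'\rangle|^2$ for all $\xi$,
the left side of \eqref{eq:q2} is
\[
 \int p(w')\langle TW(-Bw')\psi',W(-Bw')\psi'\rangle\,dw'\ge\lambda\theta'\ge|\kappa|\theta^2.
 \qedhere
\]
\end{proof}

\subsection{Dilation invariance forces a strip}

We use the following case of \cite[Theorem~1.5]{OdSS}, with four factors and
exponents $0.3$. There are absolute constants $C,\tau>0$ such that, if four
probability measures on $[1/2,2]$ have $0.3$-dimensional Riesz energy at most
$K$, then their multiplicative convolution $\lambda'$ satisfies
\begin{equation}\label{eq:decay}
 |\widehat{\lambda'}(\xi)|\le C|\xi|^{-\tau}\qquad(|\xi|\ge CK^C).
\end{equation}

\begin{lemma}\label{lem:strip}
Let $m$ be a probability measure on $\R^2$ such that $p=\widehat m$ is
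nonnegative and integrable. Let $\lambda$ be a probability measure on
$\kappa_0\cdot[1/2,2]$, where $|\kappa_0|\approx1$, with
$\lambda(I)\les|I|^{1/3}$ for all intervals $I$. Suppose that
\[
 \int p(w)p(\kappa w)\,dw\ges\int p\qquad(\kappa\in\spt\lambda).
\]
Then there is $w_0\ne0$ such that $\int_{|w|\le|w_0|}p\ges\int p$ and $m$
gives mass $\ges1$ to a strip through the origin of width $\les1/|w_0|$.
\end{lemma}

\begin{proof}
Define an operator on $L^2(\R^2)$ by
$Ag(w)=\int g(\kappa w)\,d\lambda(\kappa)$. We have $\|p\|_2^2\le\int p$ and
$\langle Ap,p\rangle\ges\int p$. Two applications of the Cauchy--Schwarz
inequality give $\|Ap\|_2^2\ges\int p$ and then $\|A^*Ap\|_2^2\ges\int p$.
Let $\lambda'$ be the law of $\kappa_1\kappa_2/(\kappa_3\kappa_4)$ under
$\lambda^{\otimes4}$. Expanding the last norm, we find that
\[
 \int p(w)G(w)\,dw\ges\int p,\qquad\text{where}\quad
 G(w):=\int p(sw)\,d\lambda'(s)=\int\widehat{\lambda'}(v\cdot w)\,dm(v).
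\]
Since $G\le1$, a set on which $G\ges1$ carries a proportion $\ges1$ of
$\int p$. Choose $w_0$ in this set so that at least half of that proportion
lies in $|w|\le|w_0|$. The laws of $\kappa/\kappa_0$ and $\kappa_0/\kappa$
have energy $\les1$. By \eqref{eq:decay}, there is $K\les1$ such that the
points with $|v\cdot w_0|>K$ contribute at most half of $G(w_0)$. Hence
$m\{|v\cdot w_0|\le K\}\ges1$.
\end{proof}

\subsection{Wave packets and the proof of (ii)}

If $\nu\notin L^2$, then for every $k$ there are arbitrarily large $R$ with
$\int_R^{2R}|\widehat\nu|^2\ge R^{-1/k}$. If (ii) fails, fix a counterexample
and put $\beta=\alpha>2/3$. If (iii) fails for every $\alpha_0<2/3$, take a
counterexample with $\alpha=2/3-1/k$ for each large $k$, and put
$\beta=2/3$. Normalize the coefficients of $f$ to be at most one. Choose the
$k$th frequency $R$ so large that all constants depending on the $k$th
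counterexample are $R^{o(1)}$. In both cases, by
Proposition~\ref{prop:L3},
\begin{equation}\label{eq:setup}
 \mu(B(x,r))\les r^\beta\quad(r\gtrsim1/R),\qquad
 \|\nu\|_{3,1/R}^3\les R^{-2},\qquad
 \int_R^{2R}|\widehat\nu|^2\ges1.
\end{equation}

\emph{Localization.} Consider those of $J_1,J_2,J_3,f_x$ that are not
identically zero. Split $[0,1]^3$ into cubes of side $\sim\eta^2$, and call a
cube bad if one of these functions has modulus at most $2\eta$ somewhere on
it. The image $\nu'\le\nu$ of the bad cubes has mass $\les\eta^{2/3}$. Hence
\[
 \int_R^{2R}|\widehat{\nu'}|^2\lesssim R\|\nu'\|_{2,1/R}^2
 \le R\|\nu'\|^{1/2}\|\nu\|_{3,1/R}^{3/2}\les\eta^{1/3}.
\]
We may choose $\eta\approx1$, tending to zero, so that this is at most a
quarter of $\int_R^{2R}|\widehat\nu|^2$. There are $R^{o(1)}$ cubes. So we
find a good cube $U_1\times U_2\times U_3$, and an interval $U_4\subset[1,2]$
of the same length, such that
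\[
 \int_{U_4}\Bigl|\int_{U_1\times U_2\times U_3}e(Rtf)\,d\mu^{\otimes3}\Bigr|^2dt\ges R^{-1}.
\]
For $u=(x,y,z,t)$, put
\[
 \Phi(u):=tf(x,y,z),\qquad
 \Lambda(\phi_1,\dots,\phi_4):=R\int e(R\Phi(u))\prod_{i=1}^4\phi_i(u_i)\,du.
\]
For $i\le3$, let $\phi_i$ be the measure $R^{-(1-\beta)/2}\mu|_{U_i}$. By
duality, some unit vector $\phi_4\in L^2(U_4)$ satisfies
\begin{equation}\label{eq:large}
 |\Lambda(\phi_1,\dots,\phi_4)|\ges R^{3\beta/2-1}.
\end{equation}

Let $\Pi_i(u):=(u_i,\partial_i\Phi(u))$, and let $U$ be the concentric double
of $\prod U_i$. For $H=D^2\Phi(u)$, the notation of Lemma~\ref{lem:quad}
reads $L_i=D\Pi_i(u)$ and $D_i=tJ_i$. If $\{i,j,l\}=\{1,2,3\}$, both
$(\Pi_i,\Pi_j)$ and $(\Pi_l,\Pi_4)$ have Jacobian $\pm tJ_l$. If
$J_l\not\equiv0$, these Jacobians are at least $\eta/2$ in modulus on $U$,
whereas the derivatives of the two maps vary by $O(\eta^2)$. So both maps are
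bi-Lipschitz on $U$ with constant $\les1$.

\emph{Wave packets.} Put $\rho:=R^{-1/2}$. Fix a real
$g\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}g(x-j)^2=1$. For
$P=(x_P,\zeta_P)\in\rho\mathbb Z\times\frac\rho2\mathbb Z$, set
\[
 g_P(x):=(2\rho)^{-1/2}g\bigl((x-x_P)/\rho\bigr)e(-R\zeta_Px),\qquad
 c_i(P):=\langle\phi_i,g_P\rangle.
\]
By Fourier series, the $g_P$ form a Parseval frame. In particular,
$\sum|c_4(P)|^2=1$, and $\|\sum b_Pg_P\|_2^2\le\sum|b_P|^2$ for all
coefficients $b_P$.

For $i\le3$, a fixed $x$, and an interval $I'$ with $\rho\le|I'|\lesssim1$,
we claim that
\begin{equation}\label{eq:coef}
 \sum_{x_P=x,\ \zeta_P\in I'}|c_i(P)|^2\les\mu(B(x,\rho))|I'|^{1-\beta}.
\end{equation}
Majorize $\mathbf 1_{I'}$ by a bump function with Fourier support in
$[-1/|I'|,1/|I'|]$, expand the square, and use Poisson summation. The sum is
at most a constant times
\[
 R^{\beta-1}\rho^{-1}\cdot\frac{|I'|}\rho\cdot
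 \mu^{\otimes2}\Bigl\{(y,y')\in B(x,\rho)^2:
 \operatorname{dist}(y-y',2\rho\mathbb Z)\le\frac1{R|I'|}\Bigr\}.
\]
The last measure is $\les\mu(B(x,\rho))(R|I'|)^{-\beta}$, which proves
\eqref{eq:coef}.

Expand all four arguments of $\Lambda$ in the frame. A quadruple
$(P_1,\dots,P_4)$ has a \emph{base point} $u=(x_{P_1},\dots,x_{P_4})$, which
lies in $U$ if the coefficients are nonzero. Integration by parts gives
\[
 |\Lambda(g_{P_1},\dots,g_{P_4})|\lesssim_N
 \Bigl(1+\rho^{-1}\max_i|P_i-\Pi_i(u)|\Bigr)^{-N}.
\]
Call the quadruple \emph{resonant} if $|P_i-\Pi_i(u)|\le K\rho$ for all $i$.
Since $|c_i(P)|\lesssim R$, we can choose $K\approx1$ so that the remaining
quadruples contribute $O(R^{-1})$ in absolute value. Only points with
$|P|\lesssim1$ occur in resonant quadruples. Over these points,
$\sum|c_i(P)|^2\les1$ by \eqref{eq:coef}.

Choose $l$ with $J_l\not\equiv0$. By the bi-Lipschitz property, each pair
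$(P_i,P_j)$, and each pair $(P_l,P_4)$, belongs to $\les1$ resonant
quadruples. The Cauchy--Schwarz inequality gives
$|\Lambda(\phi_1,\dots,\phi_4)|\les1$. For $\beta>2/3$ this contradicts
\eqref{eq:large}, and (ii) is proved.

\subsection{The structure of an extremal configuration}

From now on $\beta=2/3$ and $f$ is strongly non-degenerate. Thus \emph{any}
two entries determine a resonant quadruple, up to $\les1$ choices. We may
assume that the variables were ordered so that $\partial_zJ_1\ne0$. Put
$\kappa(u):=J_2/J_1$. On $U$ we have $|\kappa|\approx1$, the function
$\kappa$ varies by a factor $1+O(\eta)$, and
\begin{equation}\label{eq:dkappa}
 |\partial_z\kappa|=|\partial_zJ_1|\,|J_3|/J_1^2\approx1.
\end{equation}

Call a set $E$ of lattice points \emph{uniform} if, for each $r\in[\rho,1]$,
all dyadic $r$-squares meeting $E$ contain the same number of its points up
to a factor $R^{o(1)}$. Every bounded set has a uniform subset of relative
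size $R^{-o(1)}$; see \cite[Lemma~2.15]{OS}. By iteration, it is a disjoint
union of $R^{o(1)}$ uniform sets.

Discard the coefficients smaller than $R^{-10}$ and pigeonhole. We obtain
uniform sets $E_i$, with $|c_i|\sim a_i$ on $E_i$, such that
\begin{equation}\label{eq:psi}
 |\Lambda(\psi_1,\dots,\psi_4)|\ges1,\qquad\psi_i:=\sum_{P\in E_i}c_i(P)g_P.
\end{equation}
Let $S$ be the set of resonant quadruples in $\prod E_i$. Since
$|S|\les|E_i||E_j|$ for all $i\ne j$,
\[
 1\les|S|\prod a_i\les\prod a_i|E_i|^{1/2}\les1.
\]
Each factor $a_i|E_i|^{1/2}$ is $\les1$, so $a_i^2\approx1/|E_i|$ and
$|S|\approx\prod|E_i|^{1/2}$. Hence \eqref{eq:coef} becomes
\begin{equation}\label{eq:noncon}
 |E_i\cap(I\times I')|\les|E_i|\,\mu(3I)\,|I'|^{1/3}
 \qquad(i\le3,\quad|I|,|I'|\ge\rho).
\end{equation}

Let $N_i(r)$ be the number of $r$-squares meeting $E_i$. Let $S_r$ be the set
of quadruples $\bQ=(Q_1,\dots,Q_4)$ of $r$-squares that contain an element of
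$S$. Write $u(\bQ)$ for the base point of one such element, and
$\kappa(\bQ)$ for $\kappa(u(\bQ))$. Any two entries determine $\bQ$ up to
$\les1$ choices, so $|S_r|\les N_i(r)N_j(r)$. Each $\bQ$ contains
$\les\prod(|E_i|/N_i(r))^{1/2}$ elements of $S$, so
$|S_r|\ges\prod N_i(r)^{1/2}$. Comparing these bounds for all pairs $i,j$, we
conclude that
\begin{equation}\label{eq:tight}
 N_i(r)\approx N(r):=N_1(r),\qquad|S_r|\approx N(r)^2.
\end{equation}

\begin{lemma}\label{lem:kappa}
Suppose that $S'\subset S_r$ and $|S'|\ges N(r)^2$. There are a square $Q$
and a probability measure $\lambda$ with $\lambda(I)\les|I|^{1/3}$ for all
intervals $I$, such that each point of $\spt\lambda$ is within $r$ of
$\kappa(\bQ)$ for some $\bQ\in S'$ with $Q_1=Q$.
\end{lemma}

\begin{proof}
Some $Q$ is the first entry of $\ges N(r)$ members of $S'$. Let $\lambda$ be
the average, over these members, of the uniform measures on
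$B(\kappa(\bQ),r)$. It suffices to show that, for $|I|\ge r$, at most
$R^{o(1)}N(r)|I|^{1/3}$ of them satisfy $\kappa(\bQ)\in I$.

Fix the horizontal side $I_2$ of $Q_2$. Then the coordinates $x,y$ of
$u(\bQ)$, and also the value of $tf_x$ there, are known up to $\les r$. By
\eqref{eq:dkappa}, the condition $\kappa(\bQ)\in I$ determines $z$ up to
$\les|I|$. Since $|f_x|\approx1$, it then determines $t$, and hence $tf_y$,
with the same accuracy. Thus $Q_2\subset I_2\times I'$ for an interval $I'$
of length $\les|I|$. By \eqref{eq:noncon} and uniformity, there are
$\les N(r)\mu(3I_2)|I|^{1/3}$ such squares $Q_2$. Now sum over $I_2$.
\end{proof}

We say that $\Sigma(r,r')$ holds if, for some $r$-square $Q$ meeting $E_1$, a
strip of width $r'$ contains a proportion $\ges1$ of $E_1\cap Q$. By
pigeonholing, a strip of width $\les r'$ suffices. This property implies
\begin{equation}\label{eq:slow}
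 N(r_2)\les(r_1/r_2)N(r_1)\qquad(r'\le r_2\le r_1\le r).
\end{equation}
Indeed, some $r_1$-square has a proportion $\ges1$ of its points in the
strip. The strip meets only $O(r_1/r_2)$ of its $r_2$-subsquares, and $E_1$
is uniform.

\subsection{The finest scale}

\begin{lemma}\label{lem:fine}
The property $\Sigma(r,\rho)$ holds for $r=R^{-1/3}$.
\end{lemma}

\begin{proof}
Let $\psi_{i,Q}$ be the part of the sum defining $\psi_i$ with $P\in Q$. Then
$\|\psi_{i,Q}\|_2^2\les1/N(r)$. Let $p_Q$ be the density $p_\phi$, where
$\phi$ is $\psi_{1,Q}(\rho\,\cdot)$ normalized in $L^2$.

Fix $\bQ\in S_r$ and a number $\kappa$ within $r$ of $\kappa(\bQ)$. By
\eqref{eq:dkappa}, $\kappa=\kappa(u_0)$ for some $u_0$ with
$|u_0-u(\bQ)|\les r$. With $H=D^2\Phi(u_0)$, we have
\[
 R\Phi(u_0+\rho v)=(\text{affine in }v)+\tfrac12v^THv+C(v/R^{1/6}),
\]
where $C$ is a cubic form with bounded coefficients. On the support of
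$\prod\psi_{i,Q_i}$ we have $|v|\les R^{1/6}$. There $e(C(v/R^{1/6}))$ is a
superposition of plane waves of total mass $\les1$, as one sees by inserting
a smooth cutoff and using Fourier inversion. Plane waves merely modulate the
four functions. So Lemma~\ref{lem:quad}(b) gives
\begin{equation}\label{eq:local}
 |\Lambda(\psi_{1,Q_1},\dots,\psi_{4,Q_4})|\les
 \Bigl(\int p_{Q_1}(w)p_{Q_1}(\kappa w)\,dw\Bigr)^{1/8}\prod_i\|\psi_{i,Q_i}\|_2
 \les N(r)^{-2}.
\end{equation}
By \eqref{eq:psi}, the sum of the left side over $S_r$ is $\ges1$. By
\eqref{eq:tight}, it is therefore $\ges N(r)^{-2}$ for $\ges N(r)^2$
quadruples. For these, $\|\psi_{1,Q_1}\|_2^2\approx1/N(r)$, and the integral
in \eqref{eq:local} is $\ges1$ for every $\kappa$ within $r$ of
$\kappa(\bQ)$.

Apply Lemma~\ref{lem:kappa}, and then Lemma~\ref{lem:strip} with $p=p_Q$.
Since $p\le1$ and $\int p=1$, we have $|w_0|\ges1$. By self-duality, $p_Q$
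has integral $\ges1$ over a strip $Z$ through the origin of width $\les1$.

It remains to pass from $p_Q$ to $E_1\cap Q$. We have $p_Q=p_\phi$, where
\[
 \phi=\sum_{P\in E_1\cap Q}b_PW(-P/\rho)g,\qquad|b_P|^2\les1/|E_1\cap Q|.
\]
Tile the plane by consecutive strips $Z_l$ parallel to $Z$, of a width
$K'\approx1$ much larger than that of $Z$. Let $\phi_l$ collect the terms
with $P/\rho\in Z_l$, and let $\gamma_l$ be the proportion of such points.
Then $\|\phi_l\|_2^2\les\gamma_l$.

The modulus of $\langle W(v)W(-P/\rho)g,W(-P'/\rho)g\rangle$ is
$|\chi_g(v-(P-P')/\rho)|$, and $\chi_g$ is a Schwartz function. So we can
choose $K'$ such that the total contribution of pairs with $|l-l'|>1$ is
$O(R^{-1})$, both to $\chi_\phi$ in $L^2(Z)$ and to
$\sum_{l,l'}|\langle\phi_l,\phi_{l'}\rangle|$. Using \eqref{eq:moyal},
\begin{align*}
 1\les\int_Z|\chi_\phi|^2
 &\les\sum_{|j|\le1}\Bigl\|\sum_l\langle W(\cdot)\phi_l,\phi_{l+j}\rangle\Bigr\|_{L^2(\R^2)}^2+R^{-1}\\
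 &=\sum_{|j|\le1}\sum_{l,l'}\langle\phi_l,\phi_{l'}\rangle
 \overline{\langle\phi_{l+j},\phi_{l'+j}\rangle}+R^{-1}
 \les\sum_l\gamma_l^2+R^{-1}.
\end{align*}
Hence $\max_l\gamma_l\ges1$, as required.
\end{proof}

\subsection{Coarser scales}

\begin{lemma}\label{lem:coarse}
Let $r=R^{-s}$ with $0<s\le2/9$ fixed. If
$N(r^2)\les r^{-1/2}N(r^{3/2})$, then $\Sigma(r,r^{3/2})$ holds.
\end{lemma}

\begin{proof}
Put $n=N(r^2)/N(r)$. Each $\bQ\in S_r$ contains $\les n^2$ members of
$S_{r^2}$. By \eqref{eq:tight}, $\ges N(r)^2$ of them contain $\ges n^2$
members. Fix such a $\bQ$, and let $X$ be its set of members. Each of the
four coordinates takes $\les n$ values on $X$. By repeatedly deleting small
fibres, we pass to a nonempty subset, still called $X$, in which every
nonempty fibre of every coordinate has $\ges n$ elements.

Let $\mathbb E_i$ be the operator on $\ell^2(X)$ that averages over the
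fibres of the $i$th coordinate. It is an orthogonal projection, it fixes
constants, and its matrix entries are $\les1/n$. Therefore
\[
 \operatorname{tr}(\mathbb E_3\mathbb E_2\mathbb E_4\mathbb E_2)
 =\|\mathbb E_4\mathbb E_2\mathbb E_3\|_{\mathrm{HS}}^2\ge1.
\]
It follows that there are $\ges n^4$ cycles
\[
 \mathbf q^1\sim_3\mathbf q^2\sim_2\mathbf q^3\sim_4\mathbf q^4\sim_2\mathbf q^1
\]
in $X$, where $\sim_i$ denotes equality of the $i$th coordinates. The four
first coordinates, together with the second coordinate of $\mathbf q^1$,
determine the cycle up to $\les1$ choices. So these cycles give $\ges n^3$
distinct quadruples of first coordinates.

For a cycle, put $v=u(\mathbf q^1)-u(\mathbf q^2)$ and
$v'=u(\mathbf q^4)-u(\mathbf q^3)$. Linearize the maps $\Pi_i$ at $u(\bQ)$,
with error $O(r^2)$. Then $L_3v$, $L_4v'$, and $L_2(v-v')$ have length
$\les r^2$. Moving $v$ and $v'$ by $\les r^2$ makes them vanish, so
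Lemma~\ref{lem:quad}(a) gives $|L_1v+\kappa(\bQ)L_1v'|\les r^2$.

Let $F$ be the set of centres of the $r^2$-squares in $Q_1$ that meet $E_1$,
so that $|F|\approx n$. We have shown that, for some $K''\approx1$ and all
$\kappa$ within $r$ of $\kappa(\bQ)$,
\begin{equation}\label{eq:energy}
 \#\{(b_1,\dots,b_4)\in F^4:|b_1-b_2+\kappa(b_4-b_3)|\le K''r^2\}\ges n^3.
\end{equation}

Choose $Q$ and $\lambda$ by Lemma~\ref{lem:kappa}, and take $F$ for
$Q_1=Q$. Let $\omega$ be the uniform probability measure on $F$, convolved
with a Gaussian of width $K''r^2$. Put $p=|\widehat\omega|^2$, so that
$\int p\approx r^{-4}/n$. The integral $\int p(w)p(\kappa w)\,dw$ is the
density at zero of $X_1-X_2+\kappa(X_4-X_3)$, where the $X_j$ are independent
with law $\omega$. By \eqref{eq:energy}, it is $\ges r^{-4}/n$ for
$\kappa\in\spt\lambda$. Thus Lemma~\ref{lem:strip} applies, with $m$ the law
of $X_1-X_2$.

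Each $r^{3/2}$-square has $\omega$-mass $\les N(r)/N(r^{3/2})$. By
Plancherel's theorem and the hypothesis,
\[
 \int_{|w|\le r^{-3/2}}p\les r^{-3}\frac{N(r)}{N(r^{3/2})}\les r^{1/2}\int p.
\]
Hence $|w_0|>r^{-3/2}$, and $m$ gives mass $\ges1$ to a strip of width
$\les r^{3/2}$. Now $m$ is an average of translates of the uniform measure on
$F$. So a translate of this strip contains a proportion $\ges1$ of $F$, and
the lemma follows from uniformity.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
We bound $N(R^{-1/3})$ in two incompatible ways. Put $s_j=\frac13(\frac23)^j$.
By Lemma~\ref{lem:fine}, the inequality in \eqref{eq:slow} holds for all
scales in $[R^{-1/2},R^{-s_0}]$. Suppose that it holds on
$[R^{-1/2},R^{-s_j}]$. For $r=R^{-s_{j+1}}$, both $r^2$ and
$r^{3/2}=R^{-s_j}$ lie in this range. So Lemma~\ref{lem:coarse} applies, and
it extends the inequality to $[R^{-1/2},R^{-s_{j+1}}]$. After five steps, the
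trivial bound $N(r)\lesssim r^{-2}$ gives
\begin{equation}\label{eq:upper}
 N(R^{-1/3})\les R^{1/3-s_5}R^{2s_5}=R^{1/3+32/729}.
\end{equation}

Now let $r=R^{-1/3}$, and take the square and strip from
Lemma~\ref{lem:fine}. For some $r'\in[\rho,r]$, their intersection has
horizontal projection of length $O(r')$ and vertical sections of length
$O(\rho r/r')$. Sum \eqref{eq:noncon} over the columns of width $\rho$ in
this projection. We obtain
\[
 \frac1{N(r)}\les(r')^{2/3}(\rho r/r')^{1/3}\le r^{2/3}\rho^{1/3}=R^{-1/3-1/18}.
\]
Since $32/729<1/18$, this contradicts \eqref{eq:upper}.
\end{proof}

\section{An application to level-set dimensions}\label{sec:level}

Let $\mu$ be $\alpha$-Ahlfors--David regular with support $A$, and put
$\mathcal F_t:=A^3\cap f^{-1}(t)$. By \cite[Theorem~4.1]{LPS}, an estimate
$\|\varphi_\delta*\nu\|_2^2\lesssim\delta^{\sigma-1}$ with
$\alpha<\sigma\le1$ implies that
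\begin{align}
 \overline{\dim}_{\mathrm B}\mathcal F_t&\le3\alpha-\sigma
 &&\text{for $\nu$-almost every }t,\label{eq:lev1}\\
 \dim_{\mathrm H}\{t:\overline{\dim}_{\mathrm B}\mathcal F_t>3\alpha-\beta\}
 &\le\max\{0,2\beta-\sigma\}&&\text{for }\alpha<\beta<1.\label{eq:lev2}
\end{align}
Inserting Theorem~\ref{thm:main} and passing to the limit in $\sigma$ gives
the following.

\begin{corollary}
For every non-degenerate $f$, the bounds \eqref{eq:lev1} and \eqref{eq:lev2}
hold with $\sigma=\min\{3\alpha/2,1\}$. If $f$ is strongly non-degenerate and
$\alpha>\alpha_0$, they hold with $\sigma=1$.
\end{corollary}

In particular, the bound $2\alpha-\varepsilon$ of~\cite{LPS} for typical
level sets improves to $\max\{3\alpha/2,3\alpha-1\}$.

\section{A concluding counterexample}\label{sec:counter}

We now prove Theorem~\ref{thm:counter}, with $f=x+(y-z)^2$. Two results are
needed. The first is due to Hajir, Maire, and Ramakrishna, and is stated in
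\cite[Proposition~3.1]{Pohoata}. There are an integer $D$, infinitely many
odd primes, and totally real number fields of degrees $d\to\infty$ and
discriminants at most $D^d$, such that each of these primes splits completely
in each of these fields. The second is Banaszczyk's transference
theorem~\cite{Ban}. The Euclidean covering radius of a lattice in $\R^d$ is
at most $d/(2\lambda^*)$, where $\lambda^*$ is the length of a shortest
nonzero vector of the dual lattice.

\begin{lemma}\label{lem:field}
There are an integer $M\ge2$, a constant $c_0>0$, and arbitrarily large $d$
with the following property. For $N=M^d$, some finite set $A\subset\R$ meets
every interval of length $\sqrt d/N$ in $[0,1]$ and satisfies
$|f(A,A,A)|\le N^{2-c_0}$.
\end{lemma}

\begin{proof}
Let $M$ be a product of $k$ of the split primes, where
$11D^2(2/3)^k\le1/2$, and put $H=DM$. Take one of the fields, of degree
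$d\ge3$, with ring of integers $\mathcal O$ and embeddings
$\sigma_1,\dots,\sigma_d$. Define
\[
 \mathcal B:=\Bigl\{a\in\mathcal O:\sum_j\sigma_j(a)^2\le dH^2\Bigr\},\qquad
 A:=H^{-1}\sigma_1(\mathcal B).
\]

Consider the lattice of vectors
$(N\sigma_1(a),\sigma_2(a),\dots,\sigma_d(a))$, $a\in\mathcal O$. Its dual
comes from the inverse different, whose nonzero elements have norm at least
$D^{-d}$ in modulus. The coordinates of a nonzero dual vector therefore have
product at least $N^{-1}D^{-d}=H^{-d}$ in modulus. By the
arithmetic--geometric mean inequality, $\lambda^*\ge\sqrt d/H$. For
$x\in[0,1]$, there is thus a lattice point within $\sqrt dH/2$ of
$(NHx,0,\dots,0)$. The corresponding $a$ satisfies
$|\sigma_1(a)/H-x|\le\sqrt d/(2N)$ and belongs to $\mathcal B$. This proves
the first assertion.

For the second, we follow~\cite{Pohoata}. The elements of $f(A,A,A)$ are
$H^{-2}\sigma_1(b)$, where $b=Ha_1+(a_2-a_3)^2$ and $a_i\in\mathcal B$. Each
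such $b$ satisfies $\sum_j|\sigma_j(b)|\le5dH^2$ and is a square modulo $M$.
By complete splitting, the number of squares modulo $M$ is
$\prod_{p\mid M}((p+1)/2)^d\le((2/3)^kM)^d$. Distinct elements of one residue
class are at $\ell^1$ distance at least $dM$, again by the
arithmetic--geometric mean inequality. Comparing volumes of $\ell^1$ balls,
each class contains at most $(1+10H^2/M)^d\le(11D^2M)^d$ of the values $b$.
Hence $|f(A,A,A)|\le(M^2/2)^d=N^{2-c_0}$, where $c_0=\log2/\log M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Put $c=c_0/2$, and choose $\beta\in(\alpha,1)$ with
$(2-c_0)\beta\le(2-c)\alpha$. Take sets $A_n$ from Lemma~\ref{lem:field},
with rapidly increasing $d_n$ and $N_n$. Put $\delta_0=1$ and
$\delta_n=N_n^{-1/\beta}$.

Starting from $[0,1]$, divide each interval of generation $n-1$ into
$k_n=\lfloor\delta_{n-1}N_n/(3\sqrt{d_n})\rfloor$ equal pieces. The middle
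third of each piece contains a point of $A_n$. Keep an interval of length
$\delta_n$ centred at one such point. Let $A$ be the resulting Cantor set,
and let $\mu$ give mass $m_n=(k_1\cdots k_n)^{-1}$ to each interval of
generation $n$.

Since $\beta>\alpha$, rapid growth ensures that $m_n\le\delta_n^\alpha$. For
$\delta_n\le r<\delta_{n-1}$,
\[
 \mu(B(x,r))\lesssim m_n+m_{n-1}r/\delta_{n-1}\lesssim r^\alpha.
\]
Thus $\mu$ is $\alpha$-Frostman. The set $f(A,A,A)$ lies within
$O(\delta_n)$ of $f(A_n,A_n,A_n)$, so it is covered by
$O(\delta_n^{-(2-c)\alpha})$ intervals of length $\delta_n$. The
autocorrelation of $\varphi$ is nonnegative, and positive near zero. Hence
the Cauchy--Schwarz inequality gives
\[
 \|\varphi_{\delta_n}*\nu\|_2^2\gtrsim\delta_n^{-1}\|\nu\|_{2,\delta_n}^2
 \gtrsim\delta_n^{(2-c)\alpha-1}.
\]
If $1/2<\alpha<1/(2-c)$, the same covers show that $f(A,A,A)$ has measure
zero, although $\dim_{\mathrm H}A\ge\alpha>1/2$.
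\end{proof}

\end{document}
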